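\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{table}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\A}{\mathsf A}
\newcommand{\R}{\mathcal R}
\newcommand{\ep}{\epsilon}

\title{Regular orbits of quasisimple linear groups without absolute irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

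\begin{document}

\begin{abstract}
Let $G\le\GL(V)$ be a finite group whose layer $E(G)$ is quasisimple of Lie type and acts irreducibly on $V$ in cross characteristic. Lee determined the base size of $G$ when $E(G)$ is absolutely irreducible. We remove this hypothesis. The base size of $G$ equals that of its subgroup of $\mathrm{End}_{E(G)}(V)$-linear elements, unless $G$ contains one of nineteen listed groups, and in those cases we find it too.
\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a finite vector space and $G\le\GL(V)$. A \emph{base} for $G$ is a set of vectors fixed pointwise by no non-identity element, and $b(G)$ is the least size of a base. Thus $b(G)=1$ exactly when $G$ has a \emph{regular orbit} on $V$, and always $b(G)\ge\lceil\log|G|/\log|V|\rceil$. Regular orbits were central to the solution of the $k(GV)$-problem. They also decide which primitive affine groups have a base of size two.

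Suppose that the layer $E(G)$ is quasisimple and irreducible. Regular orbits have been studied for coprime actions by Liebeck, Goodwin, and K\"ohler and Pahlings \cite{Li,Go,KP}, and for alternating and sporadic groups in \cite{FOS,FMOW}. For groups of Lie type in cross characteristic, the best result is due to Lee \cite[Theorem 1.1]{L1}, sharpening a bound of Lee and Liebeck \cite{LL}. She shows that if $E(G)$ is \emph{absolutely} irreducible, then $b(G)-\lceil\log|G|/\log|V|\rceil$ is $0$, except for a list of pairs $(G,V)$ where it is $1$, and for the three pairs
\begin{equation}\label{three}
(U_4(2).2,\,V_5(3)),\qquad (2\times U_4(2),\,V_5(3)),\qquad (U_4(2).2,\,V_6(2)),
\end{equation}
where it is $2$.

As noted in \cite[Remark 1.3]{L1}, absolute irreducibility is a real restriction, which the earlier classifications do not impose. Put $K=\mathrm{End}_{E(G)}(V)$. Then $G$ acts $K$-semilinearly, and Lee's theorem applies only to $G_0=C_G(K)$. Semilinear groups are allowed in her work on $L_n(q)$ in defining characteristic \cite{L2}. Parker and Rodrigues \cite{PR} consider $\F_2$-modules that are not absolutely irreducible, but for quasisimple $G$, where $G=G_0$. To our knowledge, the cross-characteristic case with $G\ne G_0$ has remained open. We settle it here.

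Call the elements of $G\setminus G_0$ \emph{twisted}. We write $c\circ E$ for the group generated by $E$ and the subgroup of order $c$ of $K^\times$. The suffix ${:}t$ denotes extension by a twisted element of order $t$.

\begin{theorem}\label{main}
Let $V$ be a vector space over $\F_r$ and let $G\le\GL(V)$. Suppose that $E(G)$ is quasisimple of Lie type in characteristic $p\nmid r$ and acts irreducibly on $V$. Let $K=\mathrm{End}_{E(G)}(V)=\F_s$, $d=\dim_KV$ and $G_0=C_G(K)$. Then one of the following holds.
\begin{enumerate}
\item $G$ contains a group $M$ in Table \ref{exc} with $E(M)=E(G)$, and $b(G)$ is as shown there.
\item $G$ contains no such group, and $b(G)=b(G_0)$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\small
\begin{tabular}{clll}
\toprule
$b(G)$&$M$&$d$&$s$\\\midrule
3&$3\circ\SL_2(4){:}2$&2&4\\
3&$7\circ\SL_2(8){:}3$&2&8\\
3&$8\circ\SL_2(9){:}2$&2&9\\
3&$3.A_6{:}2$&3&4\\
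2&$8\circ\SL_2(5){:}2$&2&49\\
2&$9\circ\SL_2(4){:}2$&2&64\\
2&$7\circ\SL_2(8){:}3$&2&64\\
2&$28\circ\SL_2(5){:}2$&2&169\\
2&$56\circ\SL_2(9){:}2$&2&729\\
2&$L_2(7){:}2$&3&9\\\bottomrule
\end{tabular}\qquad
\begin{tabular}{clll}
\toprule
$b(G)$&$M$&$d$&$s$\\\midrule
2&$6\circ L_2(7){:}2$&3&25\\
2&$3.A_6.2^2$&3&25\\
2&$L_2(8){:}3$&4&8\\
2&$4\circ\SL_2(7){:}2$&4&9\\
2&$\Sp_4(3){:}2$&4&25\\
2&$6\circ U_4(2){:}2$&5&25\\
2&$L_2(13){:}2$&6&4\\
2&$4\circ U_3(3){:}2$&6&9\\
2&$\PSp_4(5){:}2$&12&4\\
&&&\\\bottomrule
\end{tabular}
\caption{The exceptions in Theorem \ref{main}. In $\Sp_4(3){:}2$ the twisted involution maps to the class of size $540$ in $U_4(2).2$. The entry $3.A_6.2^2$ denotes any extension of $Z(3.A_6)$ by $\Aut(A_6)$.}\label{exc}
\end{table}

Since $b(G_0)$ is given by Lee's theorem, this determines $b(G)$. It also shows that her uniform bounds need no absolute irreducibility.

\begin{corollary}\label{cor}
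Let $G$ and $V$ be as in Theorem \ref{main}.
\begin{enumerate}
\item $b(G)\le\lceil\log|G|/\log|V|\rceil+1$, except for the three pairs in \eqref{three}.
\item $b(G)\le4$, except for $(U_4(2).2,V_6(2))$.
\item If $G\neq G_0$ and $d>13$, then $G$ has a regular orbit. The bound $13$ is best possible.
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}
\item As in \cite{L1}, the groups $A_5$, $A_6$, $L_2(7)$, $L_2(8)$, $U_3(3)$ and $U_4(2)$ count as groups of Lie type in two characteristics, so all their modules are included.
\item The rows for $\SL_2(5)$ with $s=49$ and for $L_2(7)$ with $s=25$ were found in \cite{KP}. The row with $s=169$ is also coprime, but is missing from that classification as reproduced in \cite[Table 2]{HP}. The rows in a defining characteristic partly overlap with \cite{L2}.
\item The proof of Proposition \ref{s45} shows that $3\times\PSp_4(5)$ has no regular orbit on $V_{12}(4)$. This pair should be added to the tables of \cite{L1}.
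\item The proof of Theorem \ref{main} does not rely on the completeness of those tables. From \cite{L1} it uses only class and eigenspace data and the entries quoted in Proposition \ref{lee}. It involves no new machine computation.
\end{enumerate}
\end{remark}

Section \ref{prelim} collects the results we quote, and Section \ref{tech} sets out our methods. Sections \ref{lin}--\ref{rest} prove Theorem \ref{main} for the linear, unitary, symplectic and remaining groups in turn.

\section{Preliminaries}\label{prelim}

Put $E=E(G)$, $S=E/Z(E)$, $\ell=\operatorname{char}K$, $t=|G:G_0|$ and $c=|G\cap K^\times|$. We assume $t>1$. Replacing $\F_r$ by the fixed field of $G$ in $K$, we may take $s=r^t$. Let
\[N=N_{\GL(V)}(E),\qquad N_0=C_N(K),\qquad P=N/K^\times,\qquad P_0=N_0/K^\times.\]
Then $S\le P_0<P\le\Aut(S)$, and $P$ acts on the \emph{points}, that is, the one-dimensional $K$-subspaces of $V$. If $P$ has a regular orbit on points, then $b(G)=b(G_0)=1$. We write $\omega$ for a primitive cube root of unity and $\A$ for $|\Aut(S)|$.

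The field $K$ is generated over $\F_r$ by the traces of $E$, and twisted elements move the isomorphism type of the $KE$-module $V$. We call a module \emph{admissible} if it arises in this way. An admissible module is not defined over the prime field and is not invariant under $\Aut(E)$. In particular $s\ge4$, and $s\ge9$ if $\ell$ is odd.

\subsection{Modules of small dimension}
We use the lower bounds for $d$ tabulated in \cite[Table 2.1]{L1}, the character tables in \cite{At,JLPW}, and Hiss and Malle's list \cite{HM} of the modules with $d\le250$ and their character fields. For $q$ odd and $(m,q)\ne(2,3)$, a non-trivial irreducible cross-characteristic module for $\Sp_{2m}(q)$ of dimension below $(q^m-1)(q^m-q)/(2(q+1))$ is a Weil module, of dimension $(q^m\pm1)/2$ \cite{GMST}. Weil modules are admissible only if $q$ is not a square, and $s=4$ requires $q\equiv\pm3\pmod8$.

\begin{proposition}[{\cite[Table 1.2]{L1}}]\label{lee}
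The following hold for the indicated triples $(S,d,s)$.
\begin{enumerate}
\item $E$ has no regular orbit for $(A_6,3,9)$, $(L_2(11),5,4)$, $(L_3(4),4,9)$, $(U_3(3),3,9)$, $(U_4(3),6,25)$ and $(\PSp_6(3),13,4)$. Also $b(G_0)\ge3$ for $(U_4(2),4,4)$, and $b(G_0)=3$ for $(U_4(3),6,4)$.
\item $G_0$ has a regular orbit only if $c=|Z(E)|$ for $(A_5,3,9)$, $(L_2(7),3,9)$, $(A_6,3,25)$, $(L_2(8),4,8)$ and $(L_2(13),6,4)$. For $(U_4(2),4,25)$ and $(U_4(2),4,64)$ it has one if and only if $3\nmid c$.
\item $N_0$ has a regular orbit for $(L_2(7),3,25)$, $(L_2(7),4,9)$, $(U_3(3),6,9)$ and $(U_4(2),5,25)$.
\item $b(G_0)\le2$ for every module in Table \ref{exc}.
\end{enumerate}
\end{proposition}

\subsection{Eigenspaces of elements of prime order}
For $x\in P_0$ of prime order, let $\gamma(x)$ be the least codimension of an eigenspace of a lift of $x$. Let $\alpha(x)$ be the least number of $S$-conjugates of $x$ that generate $\langle S,x\rangle$. Irreducibility gives $\gamma(x)\ge d/\alpha(x)$.

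\begin{proposition}[{\cite{GS}; see \cite[\S2.2]{L1}}]\label{gs}\leavevmode
\begin{enumerate}
\item For $S=L_2(q)$ we have $\alpha(x)\le3$. The exceptions are field involutions, where $\alpha(x)\le4$ (or $5$ if $q=9$), and diagonal involutions for $q=5$. If $x$ has odd order and $q\neq9$, then $\alpha(x)=2$.
\item For other classical groups of dimension $n$ we have $\alpha(x)\le n$, apart from certain involutions. For these the bound is $4$ in $U_3(3)$ and in $L_3(q)$ with $q$ a square; $6$ for graph involutions of $L_4^\pm(q)$ (but $7$ for $L_4(2)$); $5$ in $\PSp_4(q)$ with $q>3$ and for transvections of $U_4(2)$; and $n+1$ for transvections of $\Sp_n(q)$ with $q$ even.
\item For exceptional groups of untwisted rank $l$ we have $\alpha(x)\le l+3$, except that the bound is $8$ for $F_4(q)$ and $3$ for ${}^2B_2(q)$ and ${}^2G_2(q)$.
\end{enumerate}
\end{proposition}

The next two estimates are standard.

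\begin{lemma}\label{bs}
If $x$ has order $\ell$, then $\gamma(x)\ge\gamma(y)/2$ for some $y\in P_0$ of prime order other than $\ell$. If $\ell=2$, we may choose $y$ to be inverted by $x$.
\end{lemma}
\begin{proof}
By the Baer--Suzuki theorem some $\langle x,x^g\rangle$ is not an $\ell$-group. Take $y$ in this subgroup, which is dihedral if $\ell=2$.
\end{proof}

\begin{lemma}\label{weil}
Let $V$ be a Weil module for $\Sp_{2m}(q)$, with $q$ an odd prime, and let $x$ have odd prime order other than $\ell$. Then $d-\gamma(x)=q^{m-1}$ if $x$ is a transvection, and $d-\gamma(x)\le(d+q^{m-1}+1)/3$ otherwise.
\end{lemma}
\begin{proof}
The first statement is immediate from the construction of the Weil representation. If $W$ is the natural module, then the character satisfies $2|\chi(g)|\le|C_W(g)|^{1/2}+|C_W(-g)|^{1/2}$ \cite{Ho}. So in the second case $|\chi|\le(q^{m-1}+1)/2$ on $\langle x\rangle\setminus\{1\}$.
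\end{proof}

\subsection{Reflection groups}\label{refl}
We meet the complex reflection groups
\[G_{24}=2\times L_2(7),\quad G_{32}=3\times\Sp_4(3),\quad G_{33}=2\times U_4(2),\quad G_{34}=6_1.U_4(3).2_2.\]
Their reflecting hyperplanes are called \emph{mirrors}. Apart from $1$, the exponents $m_i$ of the mirror arrangements are $(9,11)$, $(7,13,19)$, $(7,9,13,15)$ and $(13,19,25,31,37)$ respectively. For the restriction of the $G_{32}$ arrangement to a mirror they are $(7,13)$ \cite{OT}.

If independent roots remain independent modulo $\ell$, then $\prod(s-m_i)$ points lie on no mirror. This is so when $\ell$ does not divide the group order. It is also so for $G_{32}$ and $G_{33}$ with $\ell=5$. Indeed, a new dependence would force a non-zero Gram determinant of roots to be divisible by $25$. For $G_{32}$, such a determinant of size $k\le4$ is at most $3^k$ and divisible by $3^{\lceil k/2\rceil}$. For $G_{33}$, it is $32$ or at most $24$, by the Hadamard--Fischer inequality.

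\section{Techniques}\label{tech}

We use two consequences of Hilbert's Theorem 90. First, a twisted subgroup of $P$ of prime order $a$ has $(s-1)/(u-1)$ lifts of order $a$, where $u^a=s$. Each lift fixes $u^d$ vectors, and the subgroup fixes $(u^d-1)/(u-1)$ points. Second, suppose $t$ is prime and $U$ is a $K$-space. The twisted subgroups of order $t$ in $\GL_K(U){:}t$ are then exactly the stabilisers of ordered bases of $U$. They generate
\[\Delta(U)=\{g\in\GL_K(U):(\det g)^{\mu}=1\}{:}t,\qquad\text{where }\mu=(s-1)/(r-1).\]

\begin{proposition}\label{span}
Let $t$ be prime, let $k=b(G_0)$, and let $U$ be the $K$-span of a base of size $k$ for $G_0$. Then $b(G)\le k+1$, and the stabiliser $G_U$ is faithful on $U$. Moreover, $U$ contains a base of size $k$ for $G$ if and only if $\Delta(U)\not\le G_U$. In particular:
\begin{enumerate}
\item if $k\ge2$ and $b(G)>k$, then a subgroup of $E$ acts faithfully on $U$ as $\SL(U)$;
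\item if $k=1$, then $U$ contains no regular vector for $G$ if and only if $\mu$ divides $|(G_0)_U|$ and $G_U$ contains a twisted element of order $t$.
\end{enumerate}
\end{proposition}
\begin{proof}
An element that fixes both $v\ne0$ and $\lambda v$, with $\lambda\in K\setminus\F_r$, is not twisted. This gives the first two claims. The bases of size $k$ for $G_0$ inside $U$ are the $K$-bases of $U$. Such a basis fails to be a base for $G$ exactly when $G_U$ contains its stabiliser of order $t$. This proves the criterion, and (ii) follows. For (i), note that $\SL(U)$ is perfect and $G_0/E$ is soluble.
\end{proof}

In every case that survives the counting argument below, $t$ is prime. So if $E$ has no subgroup as in (i), it only remains to decide whether $G$ has a regular orbit when $G_0$ does. We discuss (i) explicitly wherever it is not plainly excluded by the order of $E$, by its Sylow $2$-subgroups, or by irreducibility.

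\begin{lemma}\label{unif}
Suppose that $P=S.2$, that $S$ has a regular orbit on points, and that $P$ does not. Suppose also that:
\begin{itemize}
\item each element of prime order in $S$ has a lift in $E$ whose eigenvalues in $K$ have order dividing $r+1$;
\item $Z(E)=1$, or the twisted involutions of $P$ are all conjugate.
\end{itemize}
Then $G$ has no regular orbit if and only if it contains $(r+1)\circ E{:}2$.
\end{lemma}
\begin{proof}
If $G$ does not contain this group, apply Proposition \ref{span}(ii) to a regular point of $S$. If it does, then $G$ contains every twisted involution of $N$. Each point is fixed by an element of prime order in $P$, and each vector on the point is fixed by a lift of that element lying in $G$.
\end{proof}

We next adapt the counting method of \cite{Li,Go,L1}. Put
\[\phi(\gamma,u)=u^{-\gamma}+u^{\gamma-d}\ \text{ if }2\gamma\le d,\qquad\phi(\gamma,u)=\frac{d}{d-\gamma}\,u^{-\gamma}\ \text{ otherwise.}\]

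\begin{proposition}\label{count}
Divide the subgroups $\langle x\rangle$ of prime order in $P_0$ into sets, the $i$th having at most $n_i$ members, all with $\gamma(x)\ge\gamma_i$. Let $P$ have at most $n^*$ twisted subgroups of prime order. If
\[Q_b:=\sum_in_i\,\phi(\gamma_i,s^b)+n^*(\sqrt s+1)s^{-bd/2}<1,\]
then $b(N)\le b$. In particular, let $d\ge5$, let $\alpha\ge3$ bound $\alpha(x)$ on $P_0$, and let $P$ have at most $\nu$ subgroups of prime order. Then $P$ has a regular orbit on points if
\[2\nu<s^{\lceil d/\alpha\rceil}.\tag{$*$}\]
\end{proposition}
\begin{proof}
A non-zero $b$-tuple that is not a base is fixed by a lift of a subgroup of prime order in $P$. By convexity, the eigenspaces of $x$ contain a proportion at most $\phi(\gamma_i,s^b)$ of all $b$-tuples. A twisted subgroup accounts for at most $\frac{s-1}{u-1}u^{bd}$ tuples, and this is largest when $u=\sqrt s$. For the last claim, each subgroup contributes at most $2s^{-\lceil d/\alpha\rceil}$ to $Q_1$. Finally, $b(N)=1$ means that $P$ has a regular orbit on points.
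\end{proof}

For each family we first apply $(*)$ with $\nu=\A$, Proposition \ref{gs}, and the lower bounds for $d$ and $s$. This leaves finitely many groups $S$. The notation $S\,[D]$ means that $(*)$ holds for $d>D$. We then list the admissible modules with $d\le D$ and evaluate $Q_b$.

In the tables we write $n_i{:}\gamma_i$ for the data of Proposition \ref{count}. The last column bounds $Q_1$, or $Q_2$ in rows marked $\dag$. Class sizes come from \cite{At,L1}. For elements of order prime to $\ell$, the value $\gamma_i$ is read from the Brauer character or from Lemma \ref{weil}. For elements of order $\ell$, it comes from \cite[\S\S4--8]{L1}, Proposition \ref{gs} or Lemma \ref{bs}, unless we say otherwise.

One configuration occurs three times. If $U$ is a $3$-space over $\F_4$, call a point of $U\otimes\F_{64}$ \emph{generic} if it lies on no line defined over $\F_4$. There are $2880$ generic points, and their stabilisers in $\GL_3(4)$ are Singer cycles of order $63$.

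\section{Proof of Theorem \ref{main}: Linear groups}\label{lin}

\begin{proposition}\label{linred}
Let $S=L_n(q)$. Then $P$ has a regular orbit on points unless $d=2$ or $(S,d,s)$ is one of
\begin{gather*}
(A_5,3,9),\ (L_2(7),3,9),\ (L_2(7),3,25),\ (A_6,3,s)\text{ with }s\in\{4,9,25,49,64\},\\
(L_2(7),4,9),\ (L_2(8),4,8),\ (L_3(4),4,9),\ (L_2(11),5,4),\ (L_2(13),6,4),\ (A_6,8,4),\ (L_2(19),9,4).
\end{gather*}
\end{proposition}
\begin{proof}
The admissible modules have $d\le3$ for $A_5$, $d\in\{3,4\}$ for $L_2(7)$, and $d\in\{2,4\}$ for $L_2(8)$ in characteristic $2$. For $A_6$ they have $d\le3$ or $d\ge6$. In the latter case $(*)$ holds with $\nu=187$, unless $(d,s)$ is $(6,9)$, $(8,4)$ or $(9,4)$.

Consider the other modules for $L_2(q)$. Those of dimension at least $q-1$ are invariant under $\PGL_2(q)$, so $q$ is not prime and $(*)$ holds. Here we take $\nu=211,715,1536$ for $q=8,16,25$, and note that $s\ge27$ when $q=8$. For Weil modules, $(*)$ holds if $q\ge59$. For $q=11,13,19$, the least admissible values of $s$ after $4$ are $49,25,9$.

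For $n\ge3$ the groups left by $(*)$ are $L_3(3)\,[21]$, $L_3(4)\,[20]$, $L_3(5)\,[30]$, $L_4(2)\,[20]$, $L_4(3)\,[72]$, $L_5(2)\,[35]$ and $L_6(2)\,[66]$. Only the first two have admissible modules in these ranges. For $L_3(3)$ we have $d=16$ and $s\ge9$, so $(*)$ holds. For $L_3(4)$ we apply $(*)$ again with $\nu=7355$.

Every module that remains is in the statement or in Table \ref{tlin}. In the row $(A_6,6,9)$, the module is a tensor product of modules of dimensions $2$ and $3$, so it is free over each subgroup of order $3$.
\end{proof}

\begin{table}[ht]
\small
\begin{tabular}{llllll}
\toprule
$S$&$d$&$s$&$n_i{:}\gamma_i$&$n^*$&$Q<$\\\midrule
$A_5$&3&$\ge49$&15:1, 16:2&10&0.6\\
$L_2(7)$&3&$\ge169$&21:1, 36:2&28&0.4\\
&4&$\ge25$&57:2&28&0.5\\
$L_2(8)$&4&$\ge64$&127:2&84&0.3\\
$A_6$&3&$\ge121$, $\ell\ne3$&45:1, 76:2&66&0.99\\
&3&$\ge729$, $\ell=3$&81:1, 76:2&30&0.2\\
&6&9&157:3&30&0.6\\
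&9&4&45:4, 76:6&66&0.7\\
$L_2(q)$, $11\le q\le53$&$\frac{q\pm1}2$&$\ne4$ if $q\le19$&$\frac{q^2+q}2{:}\lceil\frac d3\rceil$, $3q^2{:}\lceil\frac d2\rceil$&$\frac{q^2+q}2$&0.9\\
$L_2(11)\,\dag$&5&4&55:2, 133:3&66&0.6\\
$L_3(4)$&4&$\ge729$&120:1, 4411:2&616&0.3\\
&6&$\ge25$&315:2, 1400:3, 2976:4&456&0.9\\
&8&9&336:3, 315:4, 1120:5, 2976:6&400&0.9\\
&8&$\ge49$&1963:2, 5392:3&400&0.9\\
&10&9&120:3, 315:4, 4096:6&616&0.3\\
&13--16&9&1963:4, 5392:5&1963&0.4\\\bottomrule
\end{tabular}
\caption{Data for the linear groups.}\label{tlin}
\end{table}

\begin{proposition}
Theorem \ref{main} holds if $d=2$.
\end{proposition}
\begin{proof}
Here $E=\SL_2(q)$ with $q\in\{4,5,8,9\}$. If $s=q$, then $b(G_0)=2$, and Proposition \ref{span} with $U=V$ gives the first three rows of Table \ref{exc}. If $(q,s)=(5,9)$, then $|E|>|V|$.

In the other cases, at most $62,62,65,82$ points have a non-trivial stabiliser in $P_0$, for $q=4,5,8,9$ respectively. There are $10,10,84,30$ twisted subgroups of prime order, each fixing $r+1$ points. Hence $P$ has a regular orbit on points, except in the following five cases.

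\emph{$(q,s)=(4,64)$.} The $S$-orbits on points have lengths $5$ and $60$, and Lemma \ref{unif} applies.

\emph{$(q,s)=(5,49)$.} The $S$-orbits have lengths $30$ and $20$. A point $U$ in the first carries $G_0$-regular vectors if and only if $4\nmid c$, and then $|(G_0)_U|=2c$. For the second the condition is $3\nmid c$; then $|(G_0)_U|=3c$, and $P_U$ contains a twisted involution. As $\mu=8$, Proposition \ref{span}(ii) gives the result.

\emph{$(q,s)=(5,169)$.} The $S$-orbits have lengths $20,30,60,60$, and $P=S_5$. A transposition fixes $14$ points. It fixes $2$ or $6$ points of the first orbit, $0$ or $6$ of the second, and $0$ or $12$ of the last two together. The only possibility is $2+0+12$. So the points fixed by no twisted involution are exactly those of the orbit of length $30$. These carry $G_0$-regular vectors if and only if $4\nmid c$. As $\mu=14$, there is no regular orbit exactly when $28\mid c$ and $G$ contains a twisted involution.

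\emph{$(q,s)=(8,64)$.} The $S$-orbits have lengths $9$ and $56$, and $G_0$ has a regular orbit if and only if $c\in\{1,7\}$. Its regular vectors lie on points $U$ with $|(G_0)_U|=9c$, and $\mu=21$. So $G$ has a regular orbit if $c=1$. If $c=7$, then $G_U=K^\times{:}3$ and there is none.

\emph{$(q,s)=(9,729)$.} The group $P_0=\PGL_2(9)$ has an orbit of length $10$, which carries no regular vector, and one regular orbit. Each of the $30$ twisted involutions fixes $24$ points of the latter, so each of its points is fixed by exactly one of them. Hence $G$ has no regular orbit if and only if it contains all twisted involutions of $N$. The two classes of these have the form $\sigma$ and $\lambda g\sigma$, where $g\in E$ and $\lambda^{28}=-1$. So they generate $56\circ E{:}2$.
\end{proof}

\begin{proposition}
Theorem \ref{main} holds if $S$ is a linear group and $d=3$.
\end{proposition}
\begin{proof}
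Suppose that $E$ preserves a Hermitian form $h$. A twisted involution $\tau$ satisfies $h(\tau x,\tau y)=\pm\overline{h(x,y)}$. The sign is $+$, since otherwise the fixed space of $\tau$, which has dimension $3$ over $\F_r$, would carry a non-degenerate alternating form. So $\tau$ preserves the norms $h(v,v)$.

\emph{$S=A_5$, $s=9$.} By Proposition \ref{lee} we may assume $G_0=A_5$. This has no element of order $\mu=4$, so $G$ has a regular orbit.

\emph{$S=L_2(7)$.} If $s=9$, we may assume $G=E{:}2$, of order $336$. At most $252$ vectors have a given norm, so there is no regular orbit. If $s=25$, only $16\cdot14<336$ points lie off the mirrors of $G_{24}$, and Lemma \ref{unif} applies.

\emph{$S=A_6$, $s\ne25$.} For $s=9$, use Proposition \ref{lee}(i). For $s=49$, twisted elements centralise $Z(E)$, so $P=M_{10}$. There is then no twisted involution, and $b(G)=b(G_0)$. For $s=64$, the group $S<L_3(4)$ is semiregular on the $2880$ generic points, while twisted involutions fix at most $36\cdot73<2880$ points.

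For $s=4$ we have $G=3.S_6$. Fifteen lines of the projective plane are fixed pointwise by involutions, and the other six have stabiliser $\GL_2(4)$ in $E$. So $E$ has exactly $6\cdot180<|G|$ ordered bases of size two. Thus $b(G_0)=2$ and $b(G)=3$.

\emph{$S=A_6$, $s=25$.} Here $P_0=M_{10}$, and we may assume $c=3$. If $G=3.A_6.2^2$, then $G$ is generated by $E$ and twisted involutions, so it preserves norms. At most $3150<|G|$ vectors have a given norm, so there is no regular orbit. Otherwise $G_0=E$, and it suffices to find a point that carries $E$-regular vectors and is fixed by no twisted involution of $G$.

Let $G=3.\PGL_2(9)$, and take $x\in E$ of order $4$, with eigenvalues $1,i,-i$. The $i$-eigenspace has stabiliser $\langle x\rangle$ in $S$, because $D_8$ inverts $x$ and $3^{1+2}$ is irreducible. As $i\in\F_5$, its stabiliser in $\PGL_2(9)$ centralises $x$. So it lies in a cyclic group of order $8$, which has no twisted involution.

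Let $G=3.S_6$, and consider the mirror, or $(-1)$-eigenspace, of $y=(12)(34)$. Two mirrors meet in a point fixed by a dihedral group. So the other mirrors meet this one in at most $16$ points: the $1$-eigenspaces of the $4$ involutions commuting with $y$, and points fixed by the $8$ subgroups $S_3$ and the $4$ subgroups $D_{10}$ that contain $y$. At least $10$ of its $26$ points remain. The stabiliser in $S$ of each has $y$ as its only involution, so these points carry $E$-regular vectors.

A twisted involution fixing one of them commutes with $y$. There are three pairs $\{\tau,\tau y\}$ of these, each fixing $6$ points of the mirror. The pair containing $(56)$ fixes all four of the $1$-eigenspaces above, and the other two pairs fix two each. Also $(12)$ fixes the point belonging to $\langle y,(12)(35)\rangle$. So at most $2+4+3=9$ of the remaining points are fixed, as required.
\end{proof}

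\begin{proposition}
Theorem \ref{main} holds if $S$ is a linear group and $d\ge4$.
\end{proposition}
\begin{proof}
We go through the cases of Proposition \ref{linred}.

\emph{$(L_2(7),4,9)$.} The group $E$ preserves a Hermitian form, with $280$ isotropic and $540$ non-isotropic points. A subgroup $7{:}3$ acts on $V$ as the orthogonal sum of a trivial module and a $3$-dimensional module that is free over subgroups of order $3$. So a subgroup of order $3$ fixes $9$ non-isotropic points, two of which are fixed by subgroups $7{:}3$.

A four-group lifts to $Q_8$ and fixes no point. Hence two subgroups of order $3$ with a common fixed point generate $7{:}3$, and the subgroups of order $3$ fix $28\cdot7+8=204$ non-isotropic points in all. An involution has two non-degenerate eigenspaces of dimension $2$, so it fixes $12$ non-isotropic points. It lies in four subgroups $S_3$, each fixing at most two points, so one of the $12$ is not among the $204$. Thus fewer than $336=|P|$ points of either kind have trivial stabiliser, and Lemma \ref{unif} applies.

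\emph{$(L_2(8),4,8)$.} We may assume $G=E{:}3$. By Proposition \ref{lee}(ii), no point is regular for $S$. So each $E$-regular vector lies on one of the $36\cdot4$ points fixed by subgroups of order $7$. There are at most $1008<|G|$ such vectors.

\emph{$(L_3(4),4,9)$.} Here $E$ has no regular orbit and preserves a Hermitian form. Consider the $1680$ two-dimensional subspaces on which the form has rank $1$. None of them admits $\SL_2(9)$. By Proposition \ref{span}(i), it suffices to find one that lies in no eigenspace of an element of prime order in $P_0=L_3(4).2_2$.

The eigenspaces of inner involutions are non-degenerate or totally isotropic. The other eigenspaces of dimension at least $2$ are the mirrors of the $120$ outer involutions and the fixed $2$-spaces of elements of order $3$. Each mirror contains $28$ spaces of rank $1$, permuted transitively by $L_3(2)$. The three reflections in a subgroup $S_3$ have a common fixed $2$-space of rank $1$, which is also the fixed space of the elements of order $3$ in it. Since $S$ has a single class of elements of order $3$, at most $120\cdot28/3<1680$ spaces must be avoided.

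\emph{$(L_2(11),5,4)$.} Proposition \ref{lee}(i) and Table \ref{tlin} give $b(G)=b(G_0)=2$.

\emph{$(L_2(13),6,4)$.} We may assume $G=E{:}2$. No point is regular for $S$, so an $E$-regular vector lies in the $\omega$-eigenspace $Y$ of an element $x$ of order $3$, and $\dim Y=2$. The stabiliser of $Y$ in $N_G(\langle x\rangle)=D_{24}$ contains a central involution $z\in E$ and twisted involutions $\tau$ and $\tau z$. Each of the last two fixes three of the five points of $Y$. Either they cover all five, or $z$ fixes two points and so is trivial on $Y$. As $\mu=3$, there is no regular orbit in either case.

\emph{$(A_6,8,4)$.} Here $P=\Aut(A_6)$, $P_0=\PGL_2(9)$, and $V$ is projective for $S$. There are $21845$ points. The subgroups of $S$ of orders $2,3,5$ fix at most $45\cdot85+40\cdot47+36\cdot5=5885$ of them. We bound the number of further points fixed by each outer involution.

Each of the $36$ involutions in $P_0\setminus S$ has a fixed space of dimension at most $5$, and it centralises a subgroup $D_{10}$ of $S$. If the dimension is $5$, then each involution of $D_{10}$ fixes at least $21$ points of this space, and any two of them share at most $5$. So at most $341-(105-50)=286$ points are new. This bound is clear if the dimension is $4$.

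Each of the $30$ twisted involutions fixes $255$ points, on which its centraliser $S_4$ in $S$ acts as on a projective $\F_2$-module of dimension $8$. Each of the nine involutions of $S_4$ fixes $15$ of these points. The $12$ commuting pairs share $3$ points each, and the other $24$ pairs share one. So at most $255-(135-36-24)=180$ points are new.

As $5885+36\cdot286+30\cdot180=21581<21845$, the group $P$ has a regular orbit on points.

\emph{$(L_2(19),9,4)$.} By M\"obius inversion, the number of regular points of $P=\PGL_2(19)$ is $\sum_{H\le P}\mathrm{m}(1,H)\,|\mathrm{Fix}(H)|$. Here $\mathrm m$ is the M\"obius function of the subgroup lattice, which vanishes if $\Phi(H)\ne1$.

Elements of order $19$ fix no point. A subgroup of order $5$ fixes exactly one point, whose stabiliser in $S$ is the maximal subgroup $D_{20}$. So subgroups $A_5$ fix no point, and the terms with $5$ dividing $|H|$ cancel. The remaining terms are as follows, where a prime marks subgroups not contained in $S$.
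\[
\begin{array}{c|cccccccccccc}
H&1&2&2'&3&2^2&(2^2)'&S_3&S_3'&6'&D_{12}'&A_4&S_4'\\\hline
\text{number}&1&171&190&190&285&855&570&570&190&570&285&285\\
\mathrm m&1&-1&-1&-1&2&2&3&3&1&-6&4&-12\\
|\mathrm{Fix}|&87381&341&511&63&\ge21&31&5&21&7&3&a&\le a
\end{array}
\]
To verify the last row, note that an inner involution has a fixed space of dimension $5$, and an element $x$ of order $3$ has three eigenspaces of dimension $3$. The $\omega$- and $\bar\omega$-eigenspaces are interchanged by inner involutions inverting $x$ and by twisted involutions centralising $x$. They are preserved by twisted involutions inverting $x$.

Two subgroups $A_4$ containing $x$ generate $A_5$ or $S$, so they have no common fixed point. As $C_S(x)$ permutes these subgroups non-trivially, each fixes at most one point in each eigenspace of $x$. Thus $a\le3$, and the sum is at least $20520-8\cdot285\cdot3>0$.
\end{proof}

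\section{Proof of Theorem \ref{main}: Unitary groups}

\begin{proposition}\label{unired}
Let $S=U_n(q)$ with $n\ge3$. Then $P$ has a regular orbit on points unless $(S,d,s)$ is one of
\begin{gather*}
(U_3(3),3,9),\ (U_3(3),6,9),\ (U_4(2),4,s)\text{ with }s\in\{4,25,64\},\ (U_4(2),5,25),\\
(U_4(3),6,s)\text{ with }s\in\{4,25,64,121\},\ (U_4(3),15,4).
\end{gather*}
\end{proposition}
\begin{proof}
The groups left by $(*)$ are $U_3(3)\,[16]$, $U_3(4)\,[15]$, $U_3(5)\,[30]$, $U_4(2)\,[40]$, $U_4(3)\,[72]$, $U_4(4)\,[60]$, $U_4(5)\,[108]$, $U_5(2)\,[40]$, $U_5(3)\,[95]$, $U_6(2)\,[66]$, $U_7(2)\,[105]$, $U_8(2)\,[160]$ and $U_9(2)\,[225]$.

For $U_3(4)$, $U_5(3)$ and $U_9(2)$, the admissible modules in these ranges have $s\ge81$, $49$ and $25$ respectively, and $(*)$ holds. For $U_3(3)$, $U_4(2)$, $U_4(4)$ and $U_4(5)$, we apply $(*)$ again with $\nu=967$, $2587$, $1.6\cdot10^8$ and $1.6\cdot10^9$. Every admissible module that remains is in the statement or in Table \ref{tuni}.
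\end{proof}

\begin{table}[ht]
\small
\begin{tabular}{llllll}
\toprule
$S$&$d$&$s$&$n_i{:}\gamma_i$&$n^*$&$Q<$\\\midrule
$U_3(3)$&3&$\ge729$&91:1, 624:2&252&0.5\\
$U_3(5)$&21&4&525:7, 18181:10&3150&0.1\\
$U_4(2)$&4&$\ge121$, $\ell\ne2$&40:1, 675:2, 1296:3&576&0.9\\
&4&$\ge1024$&85:1, 1926:2&576&0.2\\
&5&$\ge121$&45:1, 1966:2&576&0.6\\
&10&$\ge25$&45:2, 1966:3&576&0.3\\
&20&4&45:4, 270:5, 1696:11&576&0.5\\
$U_4(3)$&6&$\ge289$&126:1, 4515:2, 371191:3&28575&0.6\\
&15&$\ge25$&126:4, 371191:6&28575&0.1\\
&36&4&28575:9, 371191:18&28575&0.2\\
&$\ge20$&$\ge25$&28575:4, 371191:5&28575&0.2\\
&$\ge43$&$\ge4$&28575:8, 371191:11&28575&0.6\\
$U_5(2)$&11&$\ge25$&165:3, 2970:4, 505264:5&19008&0.1\\
$U_6(2)$&21&$\ge25$&693:5, $5\cdot10^8{:}7$&$\A$&0.1\\
$U_7(2)$&43&$\ge25$&$\A{:}11$&$\A$&0.2\\
$U_8(2)$&85&$\ge25$&$\A{:}21$&$\A$&0.1\\\bottomrule
\end{tabular}
\caption{Data for the unitary groups.}\label{tuni}
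\end{table}

\begin{proposition}
Theorem \ref{main} holds if $S=U_3(3)$ or $U_4(2)$.
\end{proposition}
\begin{proof}
Propositions \ref{lee}(i) and \ref{span}(i) settle $(U_3(3),3,9)$ and $(U_4(2),4,4)$.

\emph{$(U_3(3),6,9)$.} By Lemma \ref{unif}, it suffices to show that $P$ has no regular orbit on points. Identify $V$ with the space of symmetric forms on the Hermitian space $(\F_9^3,h)$. The degenerate forms give only $7462<|P|$ points. Write a non-degenerate form as $F(x,y)=h(x,Ty)$, with $T$ antilinear. Then $B=T^2$ is self-adjoint, its characteristic polynomial lies in $\F_3[X]$, and $h(Tx,Ty)=\overline{h(Bx,y)}$.

If $\F_3[B]$ contains an idempotent $e\ne0,1$, then $1-2e$ is a non-scalar isometry of both $h$ and $F$. Otherwise $\F_3[B]$ is a local ring with residue field $\F_3$ or $\F_{27}$. In these fields $-1$ is not a square, so $Bf^2=\pm1$ for some $f\in\F_3[B]$. The antilinear map $Tf$ preserves $h$ and $F$ up to sign and conjugation. It therefore gives a twisted element fixing the point $KF$.

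\emph{$(U_4(2),5,25)$.} By \S\ref{refl}, only $18\cdot16\cdot12\cdot10=34560<|P|$ points lie off the mirrors of $G_{33}$. So Lemma \ref{unif} applies.

\emph{$(U_4(2),4,25)$.} We may assume $c\in\{2,4,8\}$. A point carrying a $G_0$-regular vector has a cyclic stabiliser in $S$, of order at most $12$. So it lies on at most one mirror of $G_{32}$, and its orbit has length at least $2160$. By \S\ref{refl}, there are $1296$ points on no mirror and $40\cdot216=8640$ on exactly one.

By Proposition \ref{lee}(ii), the group $8\circ E$ has a regular orbit, and its length is $24\cdot8640$. So these $8640$ points form one $S$-orbit, with stabiliser generated by a reflection of order $3$. For such a point $U$, the order $|(G_0)_U|=3c$ is divisible by $\mu=6$, and $|P_U|=6$. The involutions of $P_U$ normalise a transvection subgroup of $\PSp_4(3)$, so they lie in the class of size $540$. Now apply Proposition \ref{span}(ii).

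\emph{$(U_4(2),4,64)$.} We may assume $3\nmid c$. A non-degenerate hyperplane of $\F_4^4$ has stabiliser $\GU_3(2)$ in $E=\SU_4(2)$. The stabiliser in $E$ of a generic point $U$ of this hyperplane is cyclic of order $3$ or $9$, and is faithful on $U$. There are at most $108$ cyclic subgroups of order $9$, each fixing three generic points, so order $3$ occurs. Then $|(G_0)_U|=3c$ is not divisible by $\mu=9$, and $G$ has a regular orbit.
\end{proof}

For $U_4(3)$ we reduce $G_{34}$ modulo $2$, using the coordinates of the Coxeter--Todd lattice. Let $W=\F_4^6$ with the standard Hermitian form $h$. Let $\R$ consist of the $45$ points of weight $2$ and the $81$ points of weight $6$ whose coordinates have product $1$. The transvections with centres in $\R$ generate $X=3_1.U_4(3).2_2$, a maximal subgroup of index $1408$ in $\Gamma=\SU_6(2)$.

\begin{proposition}
Theorem \ref{main} holds if $S=U_4(3)$ and $d=6$.
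\end{proposition}
\begin{proof}
The case $s=25$ follows from Proposition \ref{lee}(i). In the other cases, consider an eigenspace of dimension at least $3$ of an element of prime order in $P_0$. By the eigenspace tables in \cite[\S5]{L1}, the element lies in one of the classes 2A, 2D, 2E, 3A, 3B, and the eigenspace is the reduction of the fixed space of an element of $G_{34}$. By Steinberg's theorem \cite{OT}, it lies in a mirror.

If $s=121$, then $108\cdot102\cdot96\cdot90\cdot84>7.9\cdot10^9$ points lie off the mirrors. Eigenspaces of dimension at most $2$ contain at most $371191\cdot3\cdot122<2\cdot10^8$ points. Twisted involutions fix at most $28575\cdot177156<5.1\cdot10^9$. So $P$ has a regular orbit on points.

Now let $s=4$ or $64$, and let $U\le W$ be the orthogonal complement of the span of
\[(1,1,1,0,0,0),\qquad(0,0,0,1,1,\omega),\qquad(1,\omega,\bar\omega,1,\omega,1).\]
Each non-zero vector of this span has weight $3$, $4$ or $5$, or has weight $6$ and coordinate product $\omega$. So $U$ lies in no mirror, and $P_U$ embeds in $\mathrm{P\Gamma L}(U)$. Also $h|_U$ has rank $2$. For $s=4$, Propositions \ref{lee}(i) and \ref{span}(i) now give $b(G)=b(G_0)=3$.

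For $s=64$, the group $P_U$ fixes the radical of $U$. So its linear part is semiregular on the $2880$ generic points. The stabiliser of the radical in $\mathrm{P\Gamma L}_3(4)$ has $120$ twisted involutions, each fixing $24$ generic points. They induce all transpositions on the five lines through the radical, whereas $P_U$ preserves the three totally isotropic ones. So fewer than $120$ of them lie in $P_U$, and some generic point is regular for $P$.
\end{proof}

\begin{proposition}
If $(S,d,s)=(U_4(3),15,4)$, then $P$ has a regular orbit on points.
\end{proposition}
\begin{proof}
Identify $V$ with the space of alternating forms on $W$, so that $N_0=X$. The Pfaffian is $X$-invariant. The twisted elements all act on its values by one map $a\mapsto\lambda\bar a$, which fixes only one element of $\F_4^\times$. It is therefore enough to find, for every $a\in\F_4^\times$, a form with Pfaffian $a$ and trivial stabiliser in $X$.

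\emph{Step 1: a form.} Let $R=\F_2[\ep]/(\ep^3)$, and identify $W$ with $R^2\otimes\F_4$. We take $h(x,y)=\beta(x,\bar y)$, where $\beta(x,y)$ is the coefficient of $\ep^2$ in $\det(x,y)$. Put $F(x,y)=\beta((1+\omega\ep)x,y)$. Writing $F(x,y)=h(x,Ty)$ gives $T^2=1+\ep+\ep^2$. So the stabiliser of $F$ in $\GU_6(2)$ commutes with $\ep$, and it equals $H=\SL_2(R)$.

The images of $F$ under $\GU_6(2)$ take all three non-zero Pfaffians. So it suffices to prove the following: if $\Omega$ is any $\Gamma$-class of $\GU_6(2)$-conjugates of $X$, then some member of $\Omega$ meets $H$ trivially.

\emph{Step 2: external lines.} Each point of $\R$ is orthogonal to $45$ others and lies on $45$ totally isotropic lines, none of which contains three points of $\R$. So of the $6237$ totally isotropic lines, $2835$ meet $\R$ twice and $3402$ are \emph{external}, that is, miss $\R$.

An isotropic point outside $\R$ is orthogonal to $30$ points of $\R$. So an external line is orthogonal to $(5\cdot30-126)/4=6$ of them. These form a hyperoval in a totally isotropic plane $\pi$ containing the line. The stabiliser of $\pi$ in $X$ is $2^5{:}3.A_6$ \cite{At}, and $3.A_6$ induces $\GL_2(4)$ faithfully on the line. So the pointwise stabiliser of the line is the group $2^5$ generated by the six transvections. No non-identity $z\in2^5$ has $[W,z]$ contained in the line.

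Put $W_1=\ep^2W$ and $W_2=\ep W=W_1^\perp$. Let $\Omega'$ consist of the $1408\cdot3402/6237=768$ members of $\Omega$ for which $W_1$ is external. Let $O=2^{4+8}$ be the unipotent radical of the stabiliser of $W_1$ in $\Gamma$. We identify $O/Z(O)$ with $\mathrm{Hom}(W/W_2,W_2/W_1)=M_2(\F_4)$.

For $X'\in\Omega'$, the group $X'\cap O$ consists of the $16$ even products of the six transvections. It maps bijectively onto the set of matrices with image in $\pi/W_1$. Let $z(X')$ be its element corresponding to the non-zero nilpotent matrix $n\in M_2(\F_2)$ with that image.

\emph{Step 3: at most two orbits.} Let $\tilde H$ be the group of unitary maps $\lambda g$, with $g\in\GL_2(R)$ and $\lambda\in1+\ep\F_4[\ep]$. It has order $1536$, lies in $\Gamma$, normalises $H$ and $O$, and acts on $\Omega'$.

The group $\tilde H\cap X'$ induces a subgroup of $\GL_2(2)$ on $W_2/W_1$ that fixes $\pi/W_1$, so has order at most $2$. An element of the kernel lies in $X'\cap O$. Its matrix lies in $M_2(\F_2)+\F_4I$, has image in $\pi/W_1$, and kills $\pi/W_1$. So the matrix is $0$ or $n$. Hence $|\tilde H\cap X'|\le4$, and $\tilde H$ has either one orbit on $\Omega'$ or two of length $384$.

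Now $1+\ep n\in H$, so $z(X')\in(1+\ep n)Z(O)$. Also $H\cap Z(O)$ has index $2$ in $Z(O)$. Choose coordinates with $n=E_{12}$, and take $u\in O$ with matrix $\omega E_{21}$. Then
\[[z(X'),u]=1+\ep^2\operatorname{diag}(\omega,\bar\omega)\notin H.\]
So exactly one of $z(X')$ and $z(X'^u)=z(X')^u$ lies in $H$. There are therefore two orbits. Let $X_1$ and $X_2$ represent them, with $z(X_1)\in H$ and $z(X_2)\notin H$.

\emph{Step 4: counting involutions.} Let $j_i$ be the number of involutions in $(H\cap X_i)\setminus O$. By Step 3, $j_1\in\{0,2\}$ and $j_2\in\{0,1\}$, and $H\cap X_2=1$ if $j_2=0$.

The set $H\setminus O$ contains $48$ involutions $g$, and each has $\dim[W,g]=3$. Such involutions form one class of size $249480$ in $\Gamma$. It meets $X$ in the $5670$ conjugates of the coordinate permutation $(12)(34)(56)$. So $g$ lies in $1408\cdot5670/249480=32$ members of $\Omega$.

There are $72$ totally isotropic $g$-invariant lines not fixed pointwise by $g$, and $W_1$ is one of them. The centraliser $C_\Gamma(g)=2^9{:}\SU_3(2)$ permutes them transitively. For $g=(12)(34)(56)$, exactly $72$ points of $\R$ are moved by $g$ to an orthogonal point, $36$ of each weight. So $36$ of the $72$ lines are external.

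Hence each $g$ lies in $16$ members of $\Omega'$, and $384(j_1+j_2)=48\cdot16$. This forces $j_1=2$ and $j_2=0$.
\end{proof}

\section{Proof of Theorem \ref{main}: Symplectic groups}

Let $S=\PSp_{2m}(q)$ with $m\ge2$, other than $A_6$ and $U_4(2)$.

\begin{proposition}
The group $P$ has a regular orbit on points unless $(S,d,s)$ is $(\PSp_4(5),12,4)$ or $(\PSp_6(3),13,4)$. In these two cases $b(N)\le2$.
\end{proposition}
\begin{proof}
If $q=2$, there are no outer automorphisms. For other even $q$, only $\Sp_4(4)\,[35]$ is left by $(*)$, and its modules in this range are rational. For $q$ odd, the pairs $(m,q)$ left are
\[(2,q)\text{ with }5\le q\le13,\quad(3,3),\ (3,5),\ (3,7),\ (4,3),\ (4,5),\ (5,3),\ (6,3),\ (7,3).\]
By \cite{GMST,HM}, the admissible modules for which $(*)$ fails are Weil modules. We apply $(*)$ to these with the actual values of $s$, taking $\nu=217531$ for $\PSp_4(5)$. This leaves the modules in Table \ref{tsym}.

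The rows with $s=4$ and $d\ge60$, other than that for $\PSp_6(5)$, come from Lemmas \ref{bs} and \ref{weil}. For $\PSp_{10}(3)$ and $\PSp_{12}(3)$, note that no element of $S$ inverts a transvection. The involutions of $\PSp_4(5)$ in characteristic $2$ are treated in the first paragraph of the next proof.
\end{proof}

\begin{table}[ht]
\small
\begin{tabular}{llllll}
\toprule
$S$&$d$&$s$&$n_i{:}\gamma_i$&$n^*$&$Q<$\\\midrule
$\PSp_4(5)$&12, 13&9, 49, 64&325:4, 13000:5, 9750:6, 187656:7&6800&0.5\\
$\PSp_4(5)\,\dag$&12&4&as above&6800&0.1\\
$\PSp_4(7)$&24, 25&$\ge9$&$2.7\cdot10^6{:}8$&$\A$&0.1\\
$\PSp_4(11)$&60&4&$\A{:}18$&$\A$&0.4\\
$\PSp_4(13)$&84&4&$\A{:}26$&$\A$&0.1\\
$\PSp_6(3)$&13, 14&$\ge25$&7735:4, $3\cdot10^6{:}6$, $1.3\cdot10^8{:}7$&408240&0.1\\
$\PSp_6(3)\,\dag$&13&4&7735:4, $3\cdot10^6{:}6$, $1.3\cdot10^8{:}10$&408240&0.4\\
$\PSp_6(5)$&62, 63&4, 9&$2.6\cdot10^8{:}16$, $2.8\cdot10^9{:}21$, $\A{:}32$&$\A$&0.1\\
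$\PSp_8(3)$&40&4&$6.1\cdot10^5{:}13$, $1.3\cdot10^9{:}16$, $1.7\cdot10^{11}{:}22$, $\A{:}31$&$2.8\cdot10^9$&0.5\\
&40, 41&$\ge25$&$\A{:}13$&$\A$&0.1\\
$\PSp_8(5)$&312&4&$\A{:}83$&$\A$&0.1\\
$\PSp_{10}(3)$&121&4&$6\cdot10^{14}{:}27$, $\A{:}54$&$\A$&0.1\\
&121, 122&$\ge25$&$\A{:}20$&$\A$&0.1\\
$\PSp_{12}(3)$&364&4&$\A{:}81$&$\A$&0.1\\
$\PSp_{14}(3)$&1093&4&$\A{:}182$&$\A$&0.1\\\bottomrule
\end{tabular}
\caption{Data for the symplectic groups.}\label{tsym}
\end{table}

For $(\PSp_6(3),13,4)$, Proposition \ref{lee}(i) now gives $b(G)=b(G_0)=2$. For $(\PSp_4(5),12,4)$, every $G$ contains $S{:}2$, so the next result completes this section.

\begin{proposition}\label{s45}
If $(S,d,s)=(\PSp_4(5),12,4)$, then $S{:}2$ has no regular orbit on $V$.
\end{proposition}
\begin{proof}
The composition factors of $V$ for $\SL_2(5)\times\SL_2(5)$ are $2\otimes2$ (twice), $2\otimes1$ and $1\otimes2$. The involution $z=(1,-1)$ lies in the class of size $325$. Since $[V,z]\cong V/C_V(z)$ and $[V,z]\le C_V(z)$, the module $[V,z]$ is $2\otimes2$. So $\dim C_V(z)=8$. The other class of involutions must then contain those that invert elements of order $13$, so its members have fixed spaces of dimension $6$. Elements of odd prime order have fixed spaces of dimension at most $4$.

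We first show that $S$ has no regular orbit on points. The product of $z$ with $60$ of its conjugates is an involution of the other class, and its product with the other $264$ has order $3$ or $5$. If $n(U)$ conjugates of $z$ fix the point $U$, then
\[\sum_Un(U)=325\cdot21845,\qquad\sum_Un(U)(n(U)-1)\le325\,(60\cdot1365+264\cdot85).\]
By the Cauchy--Schwarz inequality, $n(U)>0$ for more than $1.2\cdot10^6$ points. There are only $5592405=|S|+912405$ points in all, so the claim follows.

Suppose that $v$ is regular for $S{:}2$. Then $S_{Kv}=\langle x\rangle$ has order $3$, with $xv=\omega v$. By Proposition \ref{span}(ii), the $S$-orbit of $Kv$, which has length $1560000$, is not $P$-invariant. One of the two classes of elements of order $3$ has eigenspaces of dimensions $4,4,4$. It accounts for at most $6500\cdot170$ such points, which is too few.

So we may take $x$ in the first factor $\SL_2(5)$. Its $\omega$-eigenspace $Y$ has dimension $5$, with composition factors $2,2,1$ for the second factor $L$. The point $Kv$ is regular for $L$. In particular $z$ is non-trivial on $Y$, and as before $C_Y(z)$ has composition factors $2,1$.

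Choose a twisted involution $\tau=(g_1,g_2)\in\mathrm{PGSp}_4(5)$, where the $g_i$ have trace $0$ and determinant $2$, and $g_1$ inverts $x$. It preserves $Y$ and fixes $31$ of its points, $7$ of them in $C_Y(z)$. A non-trivial $L$-stabiliser of one of the other $24$ has odd order and is normalised by $\tau$. It does not have order $5$, since such a subgroup fixes only one point of $Y$, which lies in $C_Y(z)$.

Next, $\tau$ normalises four subgroups of order $3$ in $L$. Each has eigenspaces of dimensions $1,2,2$ on $Y$, all meeting $C_Y(z)$ in a point, so it fixes at most $4$ of the $24$ points. Hence $\tau$ fixes a regular point of $L$. But $L$ has at most two regular orbits on the $341$ points of $Y$, so $\tau$ preserves each of them. The $S$-orbit of $Kv$ is therefore $P$-invariant, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}: Orthogonal and exceptional groups}\label{rest}

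\begin{proposition}
If $S$ is an orthogonal or exceptional group not considered above, then $P$ has a regular orbit on points.
\end{proposition}
\begin{proof}
Among groups with outer automorphisms, $(*)$ leaves $\Omega_7(3)\,[119]$, $\Omega_8^\pm(2)\,[72]$, ${}^2B_2(8)\,[15]$, $G_2(3)\,[60]$, $G_2(4)\,[45]$, ${}^3D_4(2)\,[63]$, ${}^2F_4(2)'\,[56]$ and $F_4(2)\,[128]$. In these ranges the only admissible modules are those of dimension $27$ for $3.\Omega_7(3)$ and $3.G_2(3)$, and those of dimension $26$ for ${}^2F_4(2)'$. Those for which $(*)$ fails appear in Table \ref{trest}.
\end{proof}

\begin{table}[ht]
\small
\begin{tabular}{llllll}
\toprule
$S$&$d$&$s$&$n_i{:}\gamma_i$&$n^*$&$Q<$\\\midrule
$\Omega_7(3)$&27&4&351:6, 22113:10, $3\cdot10^6{:}12$, $\A{:}20$&309960&0.4\\
&27&$\ge25$&351:6, $\A{:}9$&$\A$&0.1\\
$G_2(3)$&27&4&7371:9, $\A{:}18$&2808&0.1\\
${}^2F_4(2)'$&26&$\ge25$&$\A{:}7$&$\A$&0.1\\\bottomrule
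\end{tabular}
\caption{Data for the orthogonal and exceptional groups.}\label{trest}
\end{table}

For a group $G$ containing one of the groups of Table \ref{exc} with entry $2$, we have shown that there is no regular orbit. Propositions \ref{lee}(iv) and \ref{span}, together with Table \ref{tsym} for $\PSp_4(5)$, give $b(G)\le2$. This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{cor}]
If $G=G_0$, then (i) and (ii) are Lee's results \cite{L1}. Let $G\ne G_0$. Then $s$ is not prime, so $(G_0,V)$ is not one of the pairs \eqref{three}. Hence (i) and (ii) hold whenever $b(G)=b(G_0)$. In the other cases $b(G)=2$, or $b(G)=3$ and $|G|>|V|$, so they hold again. Finally, we have shown that $P$ has a regular orbit on points whenever $d>13$, while $\PSp_6(3){:}2$ has no regular orbit on $V_{13}(4)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{At} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.
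\bibitem{FMOW} J.~B. Fawcett, J. M\"uller, E.~A. O'Brien and R.~A. Wilson, Regular orbits of sporadic simple groups, \emph{J. Algebra} 522 (2019).
\bibitem{FOS} J.~B. Fawcett, E.~A. O'Brien and J. Saxl, Regular orbits of symmetric and alternating groups, \emph{J. Algebra} 458 (2016).
\bibitem{Go} D.~P.~M. Goodwin, Regular orbits of linear groups with an application to the $k(GV)$-problem, I, II, \emph{J. Algebra} 227 (2000).
\bibitem{GMST} R.~M. Guralnick, K. Magaard, J. Saxl and P.~H. Tiep, Cross characteristic representations of symplectic and unitary groups, \emph{J. Algebra} 257 (2002).
\bibitem{GS} R.~M. Guralnick and J. Saxl, Generation of finite almost simple groups by conjugates, \emph{J. Algebra} 268 (2003).
\bibitem{HP} Z. Halasi and K. Podoski, Every coprime linear group admits a base of size two, arXiv:1212.0199.
\bibitem{HM} G. Hiss and G. Malle, Low-dimensional representations of quasi-simple groups, \emph{LMS J. Comput. Math.} 4 (2001); Corrigenda, 5 (2002).
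\bibitem{Ho} R.~E. Howe, On the character of Weil's representation, \emph{Trans. Amer. Math. Soc.} 177 (1973).
\bibitem{JLPW} C. Jansen, K. Lux, R. Parker and R. Wilson, \emph{An atlas of Brauer characters}, Oxford University Press, 1995.
\bibitem{KP} C. K\"ohler and H. Pahlings, Regular orbits and the $k(GV)$-problem, in \emph{Groups and computation III}, de Gruyter, 2001.
\bibitem{L1} M. Lee, Regular orbits of quasisimple linear groups I, arXiv:1911.05785.
\bibitem{L2} M. Lee, Regular orbits of quasisimple linear groups II, arXiv:2006.14954.
\bibitem{LL} M. Lee and M.~W. Liebeck, Bases of quasisimple linear groups, arXiv:1802.06973.
\bibitem{Li} M.~W. Liebeck, Regular orbits of linear groups, \emph{J. Algebra} 184 (1996).
\bibitem{OT} P. Orlik and H. Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.
\bibitem{PR} C. Parker and B.~G. Rodrigues, Quasisimple groups with a proper subgroup having the same vector orbits in characteristic $2$, arXiv:2606.00589.
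\end{thebibliography}

\end{document}
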